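\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[all,cmtip]{xy}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}

\def\N{\mathbb{N}}
\def\A{\mathsf{O}}
\def\B{\mathsf{P}}
\def\Sp{\mathsf{Sp}}
\def\Ssp{\mathsf{Ssp}}
\def\TAU{\mathsf{p}}
\def\F{\mathscr{F}}
\def\cont{\mathfrak{c}}

\begin{document}

\title[Open-point games without van Douwen families]
{Winning versus stationary strategies in open-point games,
without van Douwen families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two players take turns on a space $X$: Player $\A$ names non-empty open sets,
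and Player $\B$ picks a point from each of them. Dorantes-Aldama and Shakhmatov
found a locally compact, first-countable, zero-dimensional space on which $\B$
can guarantee that the chosen points have a convergent subsequence, although no
stationary strategy guarantees even an accumulation point. Their proof rests on
Raghavan's theorem that van Douwen MAD families exist. We give a short,
self-contained proof in which this theorem is replaced by one application of
Zorn's lemma and the whole topology is defined by a single formula. The same
construction yields a space on which $\B$ has a Markov winning strategy but no
winning $k$-tactic for any $k$.
\end{abstract}

\maketitle

{\em Throughout, ``space'' means ``Tychonoff space''.\/}

We write $\N=\{1,2,\dots\}$ and $\cont=2^{\aleph_0}$, and we identify every
function with its graph.

An {\em accumulation point\/} of a sequence $\{x_n:n\in\N\}$ is a point each of
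whose neighbourhoods contains $x_n$ for infinitely many $n$.

\section{Introduction}

\begin{definition}[\cite{DoS}]
\label{def:games}
The games $\Ssp(X)$ and $\Sp(X)$ on a space $X$ have one round for each
$n\in\N$. In round $n$ of either game, Player $\A$ names a non-empty open set
$U_n\subseteq X$, after which Player $\B$ picks a point $x_n\in U_n$.
\begin{itemize}
\item[(i)] A play of $\Ssp(X)$ is won by $\B$ exactly when some subsequence of
$\{x_n:n\in\N\}$ converges in $X$.
\item[(ii)] A play of $\Sp(X)$ is won by $\B$ exactly when $\{x_n:n\in\N\}$ has
an accumulation point in $X$.
\item[(iii)] A {\em strategy\/} for $\B$ is a map $\TAU$ assigning a point
$\TAU(U_1,\dots,U_n)\in U_n$ to each non-empty finite sequence of non-empty open
sets. It is {\em winning\/} if $\B$ wins every play in which
$x_n=\TAU(U_1,\dots,U_n)$ for all $n$. It is {\em stationary\/} if
$\TAU(U_1,\dots,U_n)=\TAU(U_n)$ always holds.
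\end{itemize}
\end{definition}

These games are due to Dorantes-Aldama and Shakhmatov \cite{DoS3,DoS}, and they
refine the selective pseudocompactness properties studied in \cite{DoS1}. The
implications in Diagram~1 are immediate from the definition.

{\small
\[
\xymatrix{
\B\text{ has a stationary winning strategy in }\Ssp(X)\ar[r]\ar[d] &
\B\text{ has a winning strategy in }\Ssp(X)\ar[d]\\
\B\text{ has a stationary winning strategy in }\Sp(X)\ar[r] &
\B\text{ has a winning strategy in }\Sp(X)
}
\]
\begin{center}
Diagram 1.
\end{center}
}

\medskip
The principal example of \cite{DoS} (Theorem 8.1 there) shows that the upper
right property does not imply the lower left one, even for locally compact,
first-countable, zero-dimensional spaces. In particular, neither horizontal
arrow can be reversed. The proof in \cite{DoS}, the only one known to us, starts
from Raghavan's solution \cite{R} of a long-standing problem of van Douwen.
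Raghavan's family is combined with further maximal almost disjoint families to
produce a family of partial injections \cite[Theorem 7.1]{DoS}. The injections
then index new points, which are attached to a sum of $\cont^+$ Cantor sets.

We prove the same theorem using nothing beyond Zorn's lemma, the compactness of
the Cantor set and the pigeonhole principle. There are two simplifications.
First, the construction has no need of {\em total\/} functions, which are the
source of the difficulty in Raghavan's theorem. Second, we give up injectivity
and put the {\em constant\/} functions into the family. The constants then
generate the Cantor sets by the same formula that attaches the new points. Thus
all points of the space are treated alike, and the convergence argument has no
cases.

Several ideas are inherited. From \cite{DoS} we take the use of $\cont^+$ Cantor
sets with a pigeonhole argument, the neighbourhoods assembled from rings around a
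point of the Cantor set, and the rule that $\B$ should never repeat a Cantor
coordinate. The space of \cite{DoS} is in turn presented there as a modification
of an example of Berner \cite[Section 5]{B}. Obtaining limits of sequences from
a maximal almost disjoint family goes back to Mr\'owka \cite{Mr}.

Section \ref{sec:family} supplies the almost disjoint family, and Section
\ref{sec:example} contains the proof of the theorem (Theorem \ref{main}). Section
\ref{sec:memory}, which is not needed for that proof, strengthens both halves of
the conclusion. Two questions are listed in Section \ref{sec:questions}.

\section{A MAD family of partial functions containing the constants}
\label{sec:family}

Let $D$ be a non-empty set. By a {\em partial function\/} we mean a function from
an {\em infinite\/} subset of $\N$ to $D$, regarded as a subset of $\N\times D$.
For $d\in D$, we denote the constant function $\N\times\{d\}$ by $\bar d$.

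\begin{lemma}
\label{mad}
There is a family $\F$ of partial functions such that:
\begin{itemize}
\item[(i)] $\bar d\in\F$ for every $d\in D$;
\item[(ii)] $f\cap f'$ is finite for any two distinct $f,f'\in\F$;
\item[(iii)] every partial function has infinite intersection with some member
of $\F$.
\end{itemize}
\end{lemma}

\begin{proof}
The family of constants satisfies (i) and (ii), and these conditions pass to
unions of non-empty chains. By Zorn's lemma, some family $\F$ is maximal subject
to (i) and (ii). A partial function violating (iii) would lie outside $\F$ and
could be added to it, contrary to maximality.
\end{proof}

\begin{remark}
For $D=\N$, a van Douwen MAD family is a family of {\em total\/} functions
satisfying (ii) and (iii). The argument above does not produce one, because the
function to be added may fail to be total. On the other hand, when it is run
among injective partial functions, with (i) omitted, it does prove
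\cite[Theorem 7.1]{DoS}. So the original space does not depend on \cite{R} either.
\end{remark}

\section{Example showing that the horizontal arrows of Diagram 1 cannot be
reversed}
\label{sec:example}

\begin{theorem}
\label{main}
There is a locally compact, first-countable, zero-dimensional space $X$ such that
some strategy for Player $\B$ is winning in $\Ssp(X)$, while no stationary
strategy for Player $\B$ is winning in $\Sp(X)$.
\end{theorem}

\begin{proof}
Let $C=\{0,1\}^\N$ be the Cantor set. For $c\in C$ and $k\in\N$, put
\[
W_k(c)=\{x\in C: x(i)=c(i)\text{ for all }i<k\}
\quad\text{and}\quad
V_k(c)=W_k(c)\setminus W_{k+1}(c).
\]
Thus $V_k(c)$ consists of the points that first differ from $c$ at place $k$.
Clearly:
\begin{itemize}
\item[(a)] $W_n(c)$ is the disjoint union of $\{c\}$ and the infinite clopen sets
$V_k(c)$ with $k\ge n$;
\item[(b)] $V_k(c)=W_{k+1}(x)$ for every $x\in V_k(c)$.
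\end{itemize}

Fix a set $D$ with $|D|>\cont$ and a family $\F$ as in Lemma \ref{mad}. The
underlying set of our space is $X=C\times\F$. For $(c,f)\in X$ and $n\in\N$,
define
\begin{equation}
\label{base}
B_n(c,f)=\{(c,f)\}\cup
\bigcup\bigl\{V_k(c)\times\{\bar d\}:\ (k,d)\in f,\ k\ge n\bigr\}.
\end{equation}
We call the sets $V_k(c)\times\{\bar d\}$ in this union the {\em blocks\/} of
$B_n(c,f)$. The sets $B_n(p)$ decrease with $n$, so we obtain a topology on $X$
by calling $U$ open when every $p\in U$ satisfies $B_n(p)\subseteq U$ for
some~$n$.

For a constant function, \eqref{base} and (a) give
$B_n(c,\bar d)=W_n(c)\times\{\bar d\}$. Hence $C_d=C\times\{\bar d\}$ is an open
copy of the Cantor set, and so every block is compact. Moreover, by (b), a block
$V_k(c)\times\{\bar d\}$ equals $B_{k+1}(q)$ for each of its points $q$.
Therefore every $B_n(p)$ is open, and $\{B_n(p):n\in\N\}$ is a local base at $p$.
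In particular, $X$ is first-countable.

\begin{claim}
\label{topology}
$X$ is Hausdorff, locally compact and zero-dimensional (and hence Tychonoff).
\end{claim}

\begin{proof}
Let $(c,f)\ne(c',f')$. We show that $B_n(c,f)\cap B_n(c',f')=\emptyset$ for large
$n$. If $c\ne c'$, this follows from $B_n(c,f)\subseteq W_n(c)\times\F$ and
$B_n(c',f')\subseteq W_n(c')\times\F$. If $c=c'$, then by (a) a common point
must lie in a block $V_k(c)\times\{\bar d\}$ with $(k,d)\in f\cap f'$ and
$k\ge n$. This is impossible for large $n$, as $f\cap f'$ is finite. So $X$ is
Hausdorff.

Every neighbourhood of $p$ contains all but finitely many blocks of $B_n(p)$, and
blocks are compact. Hence each open set $B_n(p)$ is compact, and therefore also
closed.
\end{proof}

\begin{claim}
\label{convergence}
If the points $c_i\in C$ are pairwise distinct and $d_i\in D$ are arbitrary, then
the sequence $\{(c_i,\bar d_i):i\in\N\}$ has a subsequence converging in $X$.
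\end{claim}

\begin{proof}
Passing to a subsequence, we may assume that the points $c_i$ converge to some
$c\in C$ and differ from $c$. Define $k_i$ by $c_i\in V_{k_i}(c)$. Then
$k_i\to\infty$, so after passing to a further subsequence we have
$k_1<k_2<\cdots$. Now $\{(k_i,d_i):i\in\N\}$ is a partial function. By Lemma
\ref{mad}(iii), the set $I=\{i\in\N:(k_i,d_i)\in f\}$ is infinite for some
$f\in\F$. By \eqref{base}, $(c_i,\bar d_i)\in B_n(c,f)$ whenever $i\in I$ and
$k_i\ge n$. Thus the subsequence indexed by $I$ converges to $(c,f)$.
\end{proof}

\begin{claim}
\label{win}
Some strategy for $\B$ is winning in $\Ssp(X)$.
\end{claim}

\begin{proof}
The members of $\F$ are infinite, so every non-empty open set contains a block.
The points of a block have infinitely many different first coordinates. Hence in
round $n$ Player $\B$ can pick a point $(c_n,\bar d_n)\in U_n$ with
$c_n\notin\{c_1,\dots,c_{n-1}\}$. This wins by Claim \ref{convergence}.
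\end{proof}

\begin{claim}
\label{fibre}
A sequence of pairwise distinct points of $X$ with a common first coordinate has
no accumulation point in $X$.
\end{claim}

\begin{proof}
Let $(c,f)\in X$. Since $f$ is a function, it follows from (a) and \eqref{base}
that distinct points of $B_1(c,f)$ have distinct first coordinates. So this
neighbourhood contains at most one term of the sequence.
\end{proof}

\begin{claim}
\label{lose}
No stationary strategy $\TAU$ for $\B$ is winning in $\Sp(X)$.
\end{claim}

\begin{proof}
Since $|D|>|C|$, there are pairwise distinct $d_1,d_2,\ldots\in D$ for which the
points $\TAU(C_{d_n})\in C_{d_n}$ have a common first coordinate. Let $\A$ play
$C_{d_n}$ in round $n$. The replies $\TAU(C_{d_n})$ are pairwise distinct, so
$\B$ loses by Claim \ref{fibre}.
\end{proof}

The theorem follows from Claims \ref{topology}, \ref{win} and \ref{lose}.
\end{proof}

We also recover \cite[Corollary 8.2]{DoS}, which covers all intermediate winning
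conditions.

\begin{cor}
Let $X$ be as in Theorem \ref{main}. Suppose that a set $\mathcal S\subseteq X^\N$
contains every sequence with a convergent subsequence, and that every member of
$\mathcal S$ has an accumulation point. In the game where $\B$ aims to produce a
member of $\mathcal S$, this player has a winning strategy, but not a stationary
one.
\end{cor}

\begin{proof}
A strategy that wins $\Ssp(X)$ wins this game, and a strategy that wins this game
wins $\Sp(X)$.
\end{proof}

\section{Strategies for Player $\B$ with limited memory}
\label{sec:memory}

\begin{definition}
A strategy $\TAU$ for Player $\B$ is called:
\begin{itemize}
\item[(i)] a {\em Markov strategy\/} if $\TAU(U_1,\dots,U_n)$ is determined by
$U_n$ and $n$;
\item[(ii)] a {\em $k$-tactic\/} (where $k\in\N$) if
$\TAU(U_1,\dots,U_n)=\TAU(U_{n-k+1},\dots,U_n)$ whenever $n\ge k$.
\end{itemize}
\end{definition}

The $1$-tactics are precisely the stationary strategies. Partition relations are
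a familiar tool against $k$-tactics; see, for instance, \cite{Sch}. We need the
following instance of the Erd\H{o}s--Rado theorem \cite{ER}: {\em if $k\in\N$ and
$|D|>\beth_k$, then every colouring of the $k$-element subsets of $D$ with $\cont$
colours is constant on the $k$-element subsets of some infinite subset of $D$.\/}
Here $\beth_0=\aleph_0$, $\beth_{k+1}=2^{\beth_k}$ and
$\beth_\omega=\sup_k\beth_k$.

\begin{theorem}
\label{memory}
There is a locally compact, first-countable, zero-dimensional space $X$ such that
some Markov strategy for Player $\B$ is winning in $\Ssp(X)$, while for every
$k\in\N$, no $k$-tactic for Player $\B$ is winning in $\Sp(X)$.
\end{theorem}

\begin{proof}
Let $X$ be the space from the proof of Theorem \ref{main}, with $D$ equal to the
ordinal $\beth_\omega$.

For $n\in\N$, let $Q_n$ be the set of points of $C$ that eventually agree with the
characteristic function of the set of multiples of $n$. The sets $Q_n$ are dense
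in $C$ and pairwise disjoint. Since $U_n$ contains a block, $\B$ can pick a point
$(c_n,\bar d_n)\in U_n$ with $c_n\in Q_n$, knowing only $U_n$ and $n$. This
Markov strategy wins $\Ssp(X)$ by Claim \ref{convergence}.

Now let $\TAU$ be a $k$-tactic. Colour each set $\{e_1<\dots<e_k\}\subseteq D$ by
the first coordinate of $\TAU(C_{e_1},\dots,C_{e_k})$. By the Erd\H{o}s--Rado
theorem, there are $d_1<d_2<\cdots$ in $D$ such that all $k$-element subsets of
$\{d_n:n\in\N\}$ have the same colour. Let $\A$ play $C_{d_n}$ in round $n$. From
round $k$ on, the replies of $\TAU$ are pairwise distinct and have a common first
coordinate. By Claim \ref{fibre}, $\B$ loses this play of $\Sp(X)$.
\end{proof}

\section{Open questions}
\label{sec:questions}

The pigeonhole argument in Claim \ref{lose} uses more than $\cont$ pairwise
disjoint open sets, so it does not answer the following question.

\begin{question}
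Can a space with the properties in Theorem \ref{main} be separable?
\end{question}

Our second question is suggested by Theorem \ref{memory}.

\begin{question}
Suppose that $X$ is locally compact and first-countable, and that $\B$ has a
winning strategy in $\Ssp(X)$. Must $\B$ have a Markov winning strategy in this
game?
\end{question}

\end{document}
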